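\documentclass[11pt]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\ed}{\mathrm{ed}}

\begin{document}

\title{Compression-Based Acceleration of\\ Bounded Edit-Distance Computation, and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Two standard methods compute the edit-distance between strings of total length $N$ in less than quadratic time. If the strings are generated by straight-line programs of total size $n$, then $\tO(nN)$ time suffices. If their distance $k$ is small, then $\tO(n+k^2)$ time suffices. Ganesh, Kociumaka, Lincoln and Saha (SODA 2022) obtained the intermediate bound $\tO(n\sqrt{Nk})$, and asked whether the two savings can be combined into $\tO(nk)$.

\hspace{10pt} We show that they can be combined, but not to that extent. We give a deterministic $\tO(n+\sqrt{nk^3})$ time algorithm. This appears to be the first exact algorithm that is subquadratic in $k$ on all highly compressible strings, however long they are. It applies a repository of $DIST$ tables to tiles of the Landau--Vishkin table, instead of to blocks of the dynamic programming grid.

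\hspace{10pt} We also prove that, under the Strong Exponential Time Hypothesis, the problem requires $\min\{n\sqrt{Nk},\,n^{2/3}k^{4/3}\}^{1-o(1)}$ time for $n\le k$, even over five letters. This answers the question of Ganesh \emph{et al.} in the negative, and shows that their algorithm is essentially optimal for $N\le k^{5/3}/n^{2/3}$.
\end{abstract}

\section{Introduction}

Strings that we wish to compare are often both repetitive and similar to each other. Versions of a document and genomes of one species are typical examples. Each of these two properties is known to speed up edit-distance computation. This paper studies how much can be gained from having both.

Repetitiveness is conveniently measured by the total size $n$ of two \emph{straight-line programs} (SLPs) that generate the strings, whose total length we denote by $N$. Hermelin, Landau, Landau and Weimann~\cite{HLLW} observed that the SLPs cut the dynamic programming grid into blocks of only $O(n^2)$ distinct types. They store a table of boundary-to-boundary distances, called a $DIST$ table, for every type, and they build this repository by merging tables along the grammars. Each block is then crossed in time roughly proportional to its perimeter. The resulting bound is $\tO(nN)$, where $\tO$ hides factors polylogarithmic in $N$; see also~\cite{Tiskin,Gaw}.

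Similarity is measured by the distance $k$ itself. The algorithm of Landau and Vishkin~\cite{LV} fills a table with $O(k^2)$ entries, using one longest common prefix query per entry. On SLPs this takes $\tO(n+k^2)$ time~\cite{MSU,GKLS}. Here compression accelerates the queries, but every entry of the table is still computed.

Ganesh, Kociumaka, Lincoln and Saha~\cite{GKLS} adapted the block method to small distances and obtained $\tO(n\sqrt{Nk})$ time. This beats $k^2$ only when $N<k^3/n^2$, so for long strings the quadratic bound remained the best one, even for polylogarithmic $n$. They noted that the known lower bounds allow a ``holy-grail'' running time of $\tO(\min\{nk,\,n+k^2\})$, and left its existence open. We therefore consider the following question:
\begin{quote}
``Can the edit-distance of two compressed strings be computed in $\tO(nk)$ time? If not, can $k^2$ be beaten at all without a polynomial dependence on $N$?''
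\end{quote}

\subsection{Our results}

Throughout the paper, all edit operations have unit cost. Our first result answers the second half of the question positively.

\begin{theorem}\label{thm:upper}
Given two SLPs of total size $n$ that generate strings $A$ and $B$, one can compute $k=\ed(A,B)$ deterministically in $\tO(n+\sqrt{nk^3})$ time.
\end{theorem}

Up to logarithmic factors, this is never worse than $n+k^2$. It is polynomially faster than both previous bounds when $k\ge n^{1+\varepsilon}$ and $N\ge (k^2/n)^{1+\varepsilon}$. For example, if $n=N^{o(1)}$ and $k=N^{1/3}$, the time drops from $N^{2/3+o(1)}$ to $N^{1/2+o(1)}$.

Our second result answers the first half negatively. The Strong Exponential Time Hypothesis (SETH)~\cite{IP} states that for every $\varepsilon>0$ there is a clause width for which CNF satisfiability on $\nu$ variables cannot be decided in $O(2^{(1-\varepsilon)\nu})$ time.

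\begin{theorem}\label{thm:lower}
Fix $0<\alpha\le1\le\beta$ and $\varepsilon>0$, and let $\lambda=\min\{\alpha+\frac{1+\beta}{2},\,\frac{2\alpha+4}{3}\}$. Consider instances consisting of an integer $k$ and two SLPs of total size $n\le k^\alpha$, generating strings over five letters of total length $N\le k^\beta$ and at distance at most $k$. Unless SETH fails, no algorithm computes the distance on all such instances in $O(k^{\lambda-\varepsilon})$ time.
\end{theorem}

For $n=k^\alpha$ and $N=k^\beta$ we have $k^\lambda=\min\{n\sqrt{Nk},\,n^{2/3}k^{4/3}\}$. This exceeds $nk$ polynomially whenever $\alpha<1<\beta$. Taking $\alpha$ small excludes even $\tO(n^{C}k^{4/3-\varepsilon})$ time, for every constant $C$. For $N\le k^{5/3}/n^{2/3}$, the theorem matches the algorithm of~\cite{GKLS}. For longer strings we do not determine the exact complexity: a gap between $n^{2/3}k^{4/3}$ and $n^{1/2}k^{3/2}$ remains.

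The proofs have three main ingredients:
\begin{enumerate}
\item A procedure that crosses an $s\times s$ tile of the Landau--Vishkin table in $\tO(s)$ time, given $DIST$ tables for narrow strips of the grid.
\item A repository that supplies these tables, for strips of any length, in $\tO(n^2s^3)$ total time.
\item Hard instances in which a pair of blocks performs $x$ different tests, although it accounts for only about $\sqrt{x}$ edits.
\end{enumerate}

\subsection{Related Work}

The plan of our algorithm, a repository built by merges followed by a sweep over boundaries, is that of~\cite{HLLW}. Fast merging is due to Tiskin~\cite{Tiskin}, and we use the form given in~\cite{GGK}. Gorbachev and Kociumaka~\cite{GK} merge such tables along balanced SLPs for weighted and dynamic bounded edit-distance.

Our handling of periodic strings borrows from approximate pattern matching. We use the structure theorem of Charalampopoulos, Kociumaka and Wellnitz~\cite{CKW20}, and their later idea that long periodic stretches can be trimmed~\cite{CKW22}. The term \emph{rail}, and the idea of summarizing a periodic stretch by its rails, appear in the work of Kociumaka~\cite{Koc}.

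Backurs and Indyk~\cite{BI} proved the SETH-hardness of edit-distance. Abboud \emph{et al.}~\cite{ABBK} proved an $(nN)^{1-o(1)}$ lower bound for compressed longest common subsequence, and~\cite{GKLS} extended it to edit-distance. In terms of $k$, this gives only $(nk)^{1-o(1)}$. From~\cite{ABBK} we take the idea of listing assignments one clause at a time, which makes the list compressible. That two sparse strings can interact at quadratically many shifts is familiar from pattern matching with mismatches; see the examples in~\cite{CKW20}.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation and collects known tools. Section~\ref{sec:tiles} describes the tiled algorithm, assuming a repository. Section~\ref{sec:frag} selects the fragments of $A$ for which tables are kept, and Section~\ref{sec:repo} builds the repository. Section~\ref{sec:hard}, which can be read independently, constructs the hard instances. Section~\ref{sec:together} derives the two theorems.

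\section{Preliminaries}\label{sec:prelim}

We use a word RAM with $\Omega(\log N)$-bit words. Strings are indexed from $0$, and $F[i,j)$ denotes $F[i]\cdots F[j-1]$. We extend $B$ in both directions by a letter that does not occur in $A$. A string $Q$ is \emph{primitive} if it is not a power of a shorter string. Its $|Q|$ rotations are then distinct. We write $Q^\infty$ for $QQQ\cdots$.

\medskip\noindent\textbf{The grid:} For a string $F$ and an integer $j$, the graph $G(F,j)$ has a vertex $(r,x)$ for every \emph{row} $0\le r\le|F|$ and \emph{diagonal} $x\in\mathbb Z$. There are edges of weight $1$ from $(r,x)$ to $(r,x\pm1)$ and to $(r+1,x-1)$. There is also an edge to $(r+1,x)$, of weight $0$ if $F[r]=B[j+r+x]$ and of weight $1$ otherwise.

For $r\le r'$, the distance from $(r,x)$ to $(r',x')$ is $\ed(F[r,r'),B[j+r+x,j+r'+x'))$ if $r+x\le r'+x'$, and $x-x'$ otherwise. (The edges to $(r,x-1)$ create no shortcuts, since removing a letter changes an edit-distance by at most one.) This distance does not decrease when $r'$ grows and $x'$ is fixed~\cite{Ukk}. A \emph{lane} is an interval of diagonals.

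\medskip\noindent\textbf{Straight-line programs:} An SLP is an acyclic grammar in which each variable has one rule, producing either a letter or two variables. We identify variables with the strings they derive. By Rytter~\cite{Rytter}, we may assume after $\tO(n)$ time that both SLPs have $\tO(n)$ variables and height at most $H$, where $1\le H=O(\log N)$. Any fragment of a variable is then a concatenation of $O(H)$ of its descendants.

After $\tO(n)$ deterministic preprocessing, the following queries on fragments take $\tO(1)$ time~\cite{CKW20}: reading a letter, computing a longest common prefix or suffix, finding the occurrences of a fragment in one at most twice as long, and finding the shortest period if it is at most half the length. In particular, given a fragment $QQ$, we can test whether a fragment longer than $Q$ is a substring of $Q^\infty$.

For each rule $Y\to Y_1Y_2$ of $B$, fix one occurrence of $Y$ in $B$, and call the position where $Y_2$ starts in it an \emph{anchor}. Positions $0$ and $|B|$ are also anchors. A fragment $B[i,j)$ \emph{touches} an anchor $y$ if $i\le y\le j$. The next observation is standard.

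\begin{lemma}\label{lem:anchor}
Given a fragment of $B$ of length at least two, one can find in $\tO(1)$ time an equal fragment that touches an anchor.
\end{lemma}
\begin{proof}
If the fragment lies in $[0,|B|)$, descend to the lowest variable containing it, and move to the fixed occurrence of that variable. Otherwise, it already touches $0$ or $|B|$, or it consists of padding and can be moved to end at $0$. \qed
\end{proof}

\noindent\textbf{Monge matrices:} A matrix $M$ is \emph{Monge} if all its \emph{densities} $M[i,j+1]+M[i+1,j]-M[i,j]-M[i+1,j+1]$ are non-negative. Submatrices and min-plus products of Monge matrices are Monge. The SMAWK algorithm~\cite{SMAWK} finds all column minima of a $p\times p$ Monge matrix with $O(p)$ probes, and so it multiplies two such matrices in $O(p^2)$ time.

An integer Monge matrix is \emph{smooth} if adjacent entries differ by at most one. Products of smooth matrices are smooth. We always represent a smooth matrix by a data structure that returns any entry in $\tO(1)$ time.

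\begin{lemma}[\cite{Tiskin,GGK}]\label{lem:merge}
The min-plus product of two smooth $p\times p$ matrices can be computed in $\tO(p)$ time.
\end{lemma}
\begin{proof}
The sum of the densities in a rectangle is determined by its four corner entries. Hence a smooth matrix has $O(p)$ non-zero densities, and binary search finds them all. The algorithm of~\cite{GGK} multiplies Monge matrices given by their first row, first column and non-zero densities, in time near-linear in the size of this description. A range-sum structure then gives access to the entries of the product. \qed
\end{proof}

\noindent\textbf{Approximate occurrences:} We call $j$ a \emph{$\tau$-match} of $F$ if $\ed(F,B[j,j+|F|))\le\tau$. We need the following special case of the structure theorem for occurrences with edits.

\begin{lemma}[\cite{CKW20}]\label{lem:ckw}
Let $1\le\tau\le|F|$, and let $J$ be an interval of $O(|F|)$ positions. Then at least one of the following holds:
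\begin{enumerate}
\item[(i)] The $\tau$-matches of $F$ in $J$ lie in $O(\tau)$ intervals of length $\tau$.
\item[(ii)] $F$ is at distance less than $2\tau$ from a substring of $Q^\infty$, for a primitive $Q$ with $|Q|\le|F|/(128\tau)$.
\end{enumerate}
\end{lemma}

The next lemma is also essentially from~\cite{CKW20}.

\begin{lemma}\label{lem:residue}
If (ii) holds, then the residues modulo $|Q|$ of the $\tau$-matches in $J$ lie in $O(1)$ cyclic intervals of length $O(\tau)$.
\end{lemma}
\begin{proof}
Let $j,j'$ be $\tau$-matches with $|j-j'|\le|F|/2$. The two fragments of $B$ are within $3\tau$ edits of one substring of $Q^\infty$, and they overlap in at least $64\tau|Q|$ letters. So some $|Q|$ consecutive letters of the overlap are untouched by the edits of both alignments. By primitivity, both alignments send these letters to the same position modulo $|Q|$. Thus $j-j'$ is within $6\tau$ of a multiple of $|Q|$. Finally, $J$ splits into $O(1)$ intervals of length $|F|/2$. \qed
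\end{proof}

\section{The Tiled Edit-Distance Algorithm}\label{sec:tiles}

In this section we decide whether $\ed(A,B)\le k$ for a given threshold $k$. We fix an integer $2\le s\le k$, to be chosen later, and set $\kappa=2s$. Our $DIST$ tables only need to describe paths of weight at most $\kappa$.

\begin{definition}[Table]
A \emph{table} for $G(F,j)$ and a lane $\Lambda$ is a smooth matrix $M$, indexed by $\Lambda\times\Lambda$, that is \emph{sound}: whenever $M[x,x']\le\kappa$, the distance from $(0,x)$ to $(|F|,x')$ is at most $M[x,x']$. The table is \emph{complete at $(x,x')$} if every path inside $\Lambda$ from $(0,x)$ to $(|F|,x')$ of weight at most $\kappa$ has weight at least $M[x,x']$. It is \emph{complete} if this holds at all pairs.
\end{definition}

Both properties survive restriction to a smaller lane. The product of tables for consecutive fragments is a table for their concatenation, and it is complete if the factors are.

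Let $G=G(A,0)$. A \emph{request} consists of rows $i<i'$ of $G$ and a lane $\Lambda$ of at most $2s$ diagonals. The repository answers with $\tO(1)$ tables for consecutive parts of $A[i,i')$, whose product is complete. If no path of weight at most $\kappa$ leads from row $i$ to row $i'$ inside $\Lambda$, it may answer \emph{dead} instead. In this section we charge $\tO(1)$ time per request.

A \emph{cell} is a pair $c=(x,e)$ of a diagonal and an integer. Let $X_i$ be the set of cells $(x,e)$ for which the distance from $(0,0)$ to $(i,x)$ is at most $e$. Then $X_0\supseteq X_1\supseteq\cdots$. The Landau--Vishkin table stores $L(c)=\max\{i:c\in X_i\}$, with $L(c)=-1$ for $c\notin X_0$. We have $\ed(A,B)\le k$ exactly when the cell $c^*=(|B|-|A|,k)$ has $L(c^*)=|A|$.

We give cells the coordinates $a=e-x$ and $b=e+x$, which have equal parity, and we order cells coordinatewise. Each $X_i$ is upward closed, so $L$ is monotone. Also, $X_0$ consists of the cells with $a,b\ge0$. A \emph{box} is the set of cells with $a$ and $b$ in two given intervals. A \emph{line} of a box is obtained by fixing one coordinate, and the \emph{width} of a box is the size of its shorter interval.

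For $c=(x,e)$ and $c'=(x',e')$, write $(i,c)\to(i',c')$ if some path from $(i,x)$ to $(i',x')$ has weight at most $e'-e$. We can label each vertex of this path by a cell: its diagonal, together with $e'$ minus the remaining weight. The labels lie between $c$ and $c'$. Along an edge, $(a,b)$ grows by $(0,0)$, $(1,1)$, $(2,0)$ or $(0,2)$.

Given a box $\Theta$ and a list $S$ of cells, let $\mathrm{Adv}(\Theta,S,i,i')$ be the set of cells $c'\in\Theta$ such that $(i,c)\to(i',c')$ for some $c\in\Theta$ that is above or equal to a member of $S$. This set is upward closed in $\Theta$. We represent such sets by their least cells on the lines parallel to the longer side.

\begin{lemma}\label{lem:adv}
If $\Theta$ has width $p$ and both its sides are at most $s+2$, then $\mathrm{Adv}(\Theta,S,i,i')$ can be computed in $\tO(p+|S|)$ time.
\end{lemma}
\begin{proof}
Replace $S$ by the at most $p$ cells that represent its upward closure in $\Theta$. Request the rows $i,i'$ and the lane spanned by $\Theta$. If the answer is dead, return the empty set. Otherwise, for each table $M$ in turn, replace $S$ by the representation of
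\[
\{(x',e')\in\Theta:\ \min_{(x,e)\in S}(e+M[x,x'])\le e'\}.
\]
By smoothness, this set is upward closed, and cells above members of $S$ would add nothing to it. We find it by binary search on all $p$ lines at once. Each round is one SMAWK call on a matrix of size at most $p\times p$.

The values of $e$ within $\Theta$ differ by at most $\kappa$. So, by soundness, every cell we return is correct. Conversely, let $(i,c)\to(i',c')$ with $c,c'\in\Theta$. The witnessing path has its labels in $\Theta$, and so it stays in the lane. By completeness, some sequence of table entries leads from $x$ to $x'$ and has sum at most $e'-e$. Each of these entries is at least the change of diagonal that it makes. Therefore the partial sums define cells between $c$ and $c'$, and the procedure retains all of them. \qed
\end{proof}

A \emph{tile} is a box $[a_0,a_0+s)\times[b_0,b_0+s)$. Its \emph{frame} is the box $\Theta=[a_0-2,a_0+s)\times[b_0-2,b_0+s)$. The \emph{input lines} are the four lines of $\Theta$ with the two smallest values of $a$ or of $b$. The \emph{output lines} are the four lines with the two largest values.

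The values of $L$ in one tile can be spread over the whole of $A$. The next proof relies on the following fact: a range of rows that contains few input and output values interacts only with boxes of small width.

\begin{lemma}\label{lem:tile}
Given $L$ on the input lines of a tile, one can compute $L$ on its output lines in $\tO(s)$ time.
\end{lemma}
\begin{proof}
Halve the range of rows $[0,|A|+1)$ recursively. For a line $Z$ and an interval $I$ of this hierarchy, let $Z_I=\{z\in Z:L(z)\in I\}$. These cells are consecutive on $Z$, and $\sum_I|Z_I|=\tO(s)$. We describe the computation for lines with fixed $b$. Lines with fixed $a$ are symmetric.

\smallskip\emph{Bottom-up pass.} Let $Z$ be an input line with $b=b_Z$, and let $I=[i,i')$ with $i'\le|A|$. We compute a list $S_I\subseteq X_{i'}$ of $\tO(|Z_I|+1)$ cells with this property:
\begin{quote}
$(*)$ If $z\in Z$, $i\le r\le\min\{L(z),i'\}$, $c\in\Theta$ and $(r,z)\to(i',c)$, then $c$ is above or equal to a member of $S_I$.
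\end{quote}
Let $z^+$ be the first cell of $Z$ with $L(z^+)\ge i'$. We include it in $S_I$ whenever it exists. This handles every $z\notin Z_I$. So if $Z_I$ is empty we are done, and such lists are produced on demand.

Otherwise, let $a_1$ and $a_2$ be the least and greatest $a$-coordinates in $Z_I$, and put
\[
\Theta_I=\{c\in\Theta:\ a_1\le a\le a_2+1,\ b\ge b_Z\}.
\]
This box has width $O(|Z_I|)$. A cell of $\Theta\setminus\Theta_I$ that is above a member of $Z_I$ is above or equal to the cell with coordinates $(a_2+2,b_Z)$, which is $z^+$. Hence only $z\in Z_I$ and $c\in\Theta_I$ remain.

If $I$ is a single row, we add $\mathrm{Adv}(\Theta_I,Z_I,i,i')$ to $S_I$. If $I$ has halves $I_1=[i,m)$ and $I_2=[m,i')$, we add $S_{I_2}$ and $\mathrm{Adv}(\Theta_I,S_{I_1},m,i')$. The first of these handles $r\ge m$. For $r<m$, the path meets row $m$ with a label between $z$ and $c$. This label lies in $\Theta_I$, and $(*)$ for $I_1$ applies to it, so the second list handles this case. All cells that we add belong to $X_{i'}$.

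\smallskip\emph{Top-down pass.} Let $W$ be an output line with $b=b_W$. For $I=[i,i')$ with $W_I\ne\emptyset$, let $a_1$ and $a_2$ be the least and greatest $a$-coordinates in $W_I$, and put
\[
\Theta'_I=\{c\in\Theta:\ a_1-1\le a\le a_2,\ b\le b_W\}.
\]
Every cell of $X_i\cap\Theta$ that is below a cell of $\Theta'_I$ lies in $\Theta'_I$. Indeed, otherwise the cell with coordinates $(a_1-2,b_W)$ would belong to $W\cap X_i$, and hence to $W_I$.

We visit $I$ knowing $W_I$ and $X_i\cap\Theta'_I$. At the root, both are read off from $X_0$. Let $I$ have halves $I_1=[i,m)$ and $I_2=[m,i')$. We claim that $X_m\cap\Theta'_I$ is the union of $\mathrm{Adv}(\Theta'_I,X_i\cap\Theta'_I,i,m)$ and of the upward closures in $\Theta'_I$ of the four lists $S_{I_1}$.

This union is clearly contained in $X_m$. For the converse, take $c\in X_m\cap\Theta'_I$, and label a shortest path from the origin so that it ends with $c$ in row $m$. Each of its labels in a row $r$ belongs to $X_r$. If its first label in row $i$ lies in $\Theta$, then this label lies in $\Theta'_I$, and $c$ is in the first set. Otherwise, the labels enter $\Theta$ at a cell $z$ of an input line, in a row $r$ with $i\le r\le\min\{L(z),m\}$, and $(*)$ applies. This proves the claim.

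We now set $W_{I_2}=W_I\cap X_m$ and $W_{I_1}=W_I\setminus X_m$, and recurse on the non-empty ones. Their boxes are contained in $\Theta'_I$. When $I$ is a single row $i$, all cells of $W_I$ have $L=i$.

By Lemma~\ref{lem:adv}, the time spent on a visited interval is near-linear in the sizes of its sets $Z_I$ and $W_I$. The total is $\tO(s)$. \qed
\end{proof}

\noindent\textbf{Tiled Edit Distance}
\begin{enumerate}
\item Reject if $|A|$ and $|B|$ differ by more than $k$. Otherwise, both coordinates of $c^*$ lie in $[0,2k]$.
\item Select the fragments of Section~\ref{sec:frag}, and start with an empty repository.
\item Cover the cells between $(0,0)$ and $c^*$ by a grid of tiles that has $c^*$ as its top corner. Set $L=-1$ on the input cells that have a negative coordinate.
\item Process the tiles in increasing order using Lemma~\ref{lem:tile}. All remaining inputs of a tile are outputs of earlier tiles.
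\item Accept if $L(c^*)=|A|$.
\end{enumerate}
There are $O(k^2/s^2)$ tiles. So step 4 takes $\tO(k^2/s)$ time and makes $\tO(k^2/s)$ requests.

\section{Constructing the Fragments}\label{sec:frag}

We would like to keep a table for every variable of $A$ and every lane in which it can be aligned cheaply. For a long and nearly periodic variable there are too many such lanes. We will cut such a variable at rows where shortest paths use only a few diagonals, so that the table of its middle part becomes small.

Let $w=(3H+6)s$, $\tau=c_0Hw$ and $\theta=30\tau$, where $c_0$ is a sufficiently large constant. All three are $\tO(s)$. For a primitive string $Q$ of length $q$, put
\[
R=20\,(q\min\{q,\tau\}+\tau),\qquad \ell(q)=30(H+1)\theta R .
\]
A \emph{piece} is a substring of $Q^\infty$, or any string of length at most $q$. A string within $e$ edits of a substring of $Q^\infty$ is a concatenation of at most $2e+1$ pieces. Substrings of pieces are pieces. Hence greedy parsing into pieces is optimal, and it takes $\tO(1)$ time per piece.

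Suppose that, over some range of rows of $G(F,j)$, both $F$ and the facing part of $B$ are substrings of $Q^\infty$. The diagonals on which the two are in phase are called \emph{rails}. They form one residue class modulo $q$. Moving along a rail is free, while any other diagonal has a mismatch in every $q$ consecutive rows.

\begin{lemma}\label{lem:rail}
Let $r_1\le r_2$, and suppose that $F[r_1-R,r_2+R)$ and $B[j+r_1-2R,j+r_2+2R)$ are substrings of $Q^\infty$. Let $\Lambda\subseteq[-w,w]$ have at least $s$ diagonals. Consider a path of weight at most $\kappa$ from row $0$ to row $|F|$ that is shortest inside $\Lambda$ between its endpoints. It can be rerouted inside $\Lambda$, between rows $r_1-R$ and $r_2+R$ and at no extra cost, so that it follows one rail from row $r_1$ to row $r_2$.
\end{lemma}
\begin{proof}
We first show that the path visits a rail between rows $r_1-R$ and $r_1$. If it does not, it pays at least $\lfloor R/q\rfloor\ge20\min\{q,s\}$ there. For $q\ge s$, this exceeds $\kappa$. For $q<s$, the path stays between two consecutive rails, one of which belongs to $\Lambda$. A detour along that rail costs at most $2q$, so the path is not shortest.

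In the same way, the path visits a rail between rows $r_2$ and $r_2+R$. Between the two visits, follow the first rail to the row of the second visit, and then move horizontally. This costs only the difference between the two diagonals, which every path must pay. \qed
\end{proof}

\begin{definition}[Long variable]
A variable $U$ of $A$ is \emph{long} if, for some primitive $Q$ of length $q$, it is at distance less than $2\tau$ from a substring of $Q^\infty$ and $|U|\ge\ell(q)$. A child of such a variable is \emph{heavy} if its length is also at least $\ell(q)$.
\end{definition}

The string $Q$ is unique up to rotation. Indeed, given two candidates of lengths $q\ge q'$, some $2q$ consecutive letters of $U$ avoid the edits of both alignments, and the periodicity lemma of Fine and Wilf applies to them. In particular, a heavy child is long with the same $Q$.

To find $Q$, cut $U$ into $2\tau$ nearly equal parts. One of them is free of edits, and its shortest period gives $Q$. We test each part by running the Landau--Vishkin algorithm from it in both directions, against its periodic extension. This takes $\tO(s^3)$ time per variable.

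Let $U$ be long and of height $h$. Its \emph{left slots} are the rows $10Rt$ for integers $t$ with $(H-h)\theta<t\le(H-h+1)\theta$. Its \emph{right slots} are the rows $|U|-10Rt$ for the same $t$. Thus all slots of a heavy child lie between the left and the right slots of $U$, at distance at least $10R$ from them.

A slot $r$ is \emph{clean at $j$} if $U[r-R,r+R)$ and $B[j+r-2R,j+r+2R)$ are substrings of $Q^\infty$. If $r_1<\dots<r_\theta$ are the slots of one side, the \emph{zone} of that side at $j$ is $B[j+r_1-5R,j+r_\theta+5R)$.

\begin{lemma}\label{lem:cuts}
For each side of a long variable, one can choose in $\tO(ns^2)$ time $O(\log N)$ slots, called \emph{cuts}, with the following property. For every $j$ at which the zone consists of at most $9\tau$ pieces, some cut is clean at $j$.
\end{lemma}
\begin{proof}
Cleanliness depends only on the content of the zone. So, by Lemma~\ref{lem:anchor}, we may assume that the zone touches an anchor. Round $j$ down to a multiple $\bar\jmath$ of $R$. There are $\tO(n\theta)$ possible values of $\bar\jmath$.

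Call a slot $r$ \emph{safe} for $\bar\jmath$ if $U[r-R,r+R)$ and $B[\bar\jmath+r-3R,\bar\jmath+r+3R)$ are substrings of $Q^\infty$. A safe slot is clean at $j$. The ranges of different slots are disjoint, and those in $B$ lie in the zone. An unsafe slot has a boundary between pieces in one of its two ranges. Since $U$ has at most $5\tau$ pieces, at most $14\tau<\theta/2$ slots are unsafe.

We compute the safe slots for every $\bar\jmath$, and we keep the sets of size at least $\theta/2$. We then repeatedly pick a slot that belongs to at least half of the sets not yet hit. \qed
\end{proof}

Tables are kept for three kinds of fragments, which we call \emph{items}:
\begin{enumerate}
\item The variables of $A$ that are not long.
\item The \emph{cores} of a long variable $U$. These are the fragments from a left cut to a right cut of $U$.
\item The \emph{bridges} of a long variable $U$. These are its proper fragments of length between $10R$ and $2\ell(q)$ in which each end is an end of $U$, a cut of $U$, or a cut of a heavy child.
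\end{enumerate}
There are $\tO(n)$ items. A variable of height $h$ has \emph{level} $3h$, its cores have level $3h-1$, and its bridges have level $3h-2$. A core and a bridge count as different items even if they coincide.

An item $F$ with $|F|>1$ is \emph{split at $j$} into $O(H)$ items of lower level, as follows. Cleanliness always refers to the part of $B$ that faces the variable in $G(F,j)$.
\begin{itemize}
\item A variable is replaced by its two children, and a bridge of $U$ by $O(H)$ proper descendants of $U$. Each long variable in the resulting list is then divided, at a clean left cut and a clean right cut, into a bridge, a core and a bridge.
\item A core of $U$ is divided at a clean left cut and a clean right cut of each heavy child. This gives at most two cores of children and at most three bridges of $U$.
\end{itemize}
The split \emph{fails} if one of the required clean cuts does not exist. It takes $\tO(1)$ time. An arbitrary fragment of $A$ can be split in the same way as a bridge.

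\begin{lemma}\label{lem:split}
Let $\Lambda\subseteq[-w,w]$ have at least $s$ diagonals. Suppose that $G(F,j)$ has a path of weight at most $\kappa$ inside $\Lambda$ from $(0,x)$ to $(|F|,x')$. Then the split of $F$ at $j$ succeeds, and some shortest such path enters and leaves every core of the resulting list on a rail.
\end{lemma}
\begin{proof}
Let $F'$ be a long variable or a core that is being divided. The path shows that the facing fragment of $B$ is within $\kappa+2w\le\tau$ edits of $F'$. So this fragment has at most $6\tau+1$ pieces. It contains all the zones in question, and Lemma~\ref{lem:cuts} provides the clean cuts. The ranges of rows within distance $R$ of these cuts are disjoint, so we can apply Lemma~\ref{lem:rail} to each cut in turn. \qed
\end{proof}

\section{Constructing the $DIST$ Repository}\label{sec:repo}

For an item $F$, put $w_F=(3H+2-\mathrm{level}(F))s$. Then $2s\le w_F\le w-4s$, and every item $F'$ in a split of $F$ has $w_{F'}\ge w_F+s$. This extra width will pay for rounding.

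Let $F$ be a core with period length $q$. If $q^2\le w$, every diagonal of $G(F,j)$ is both an \emph{entry portal} and an \emph{exit portal}. Otherwise, the entry portals are the diagonals on which the first $2q$ letters of $F$ match, and the exit portals are those on which the last $2q$ letters match. Rails at a clean cut are portals in either case. Every cut is safe for some position, so these $2q$ letters form the square of a primitive string. Hence, for $q^2>w$, portals are at least $q$ apart, and those in $[-w,w]$ can be listed in $\tO(s/q+1)$ time.

The \emph{required pairs} of a core consist of an entry portal and an exit portal. For other items, all pairs are required. The procedure $\mathrm{Get}(F,j)$ below returns a table for $G(F,j)$ and the lane $[-w_F,w_F]$ that is complete at the required pairs. It may answer dead instead if no required pair is joined by a path of weight at most $\kappa$ inside the lane.

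\medskip\noindent\textbf{Get$(F,j)$}
\begin{enumerate}
\item Using Lemma~\ref{lem:anchor}, change $j$ so that $B[j-w,j+|F|+w)$ keeps its content and touches an anchor $y$.
\item If $F$ is a core, let $q^*$ be the least multiple of $q$ that is at least $s$. Otherwise, let $q^*=s$. Round $j$ down to a \emph{center} $j'=tq^*+us$, where $t,u$ are integers and $0\le us<q^*$. Then $j-j'<s$.
\item If the repository has an entry under the key of $(F,y,j')$, defined below, go to step 6.
\item If $|F|>1$, split $F$ at $j'$, and call Get on the resulting items in order, each at the position facing it. If the split fails, or as soon as one call answers dead, answer dead and store nothing.
\item Merge the tables on the lane $[-w_F-s,w_F+s]$. Store the result if it contains a value at most $\kappa$, and store dead otherwise.
\item Return the stored answer, shifted from $j'$ to $j$ and restricted to $[-w_F,w_F]$.
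\end{enumerate}

We first specify step 5. For a single letter, we use the true distances. They form a smooth matrix, and they are accessible after an $\tO(s)$ time scan for matches. For cores with $q^2\le w$, and for all items that are not cores, we multiply the tables by Lemma~\ref{lem:merge} in $\tO(s)$ time.

For a core with $q^2>w$, we keep only the portals at its two ends and the rails at the inner cuts. If one of these sets is empty, the result is dead. Otherwise, we multiply the corresponding submatrices explicitly, in $\tO(s^2/q^2+1)$ time. Their product $M$ is extended to the whole lane by
\[
\widehat M[x,x']=\min_{z,z'}\big(|x-z|+M[z,z']+|z'-x'|\big),
\]
where $z$ and $z'$ range over the portals. This is a product of Monge matrices, and it is smooth and sound. The values of $M$ change by at most the distance between portals, so the nearest portals on either side attain the minimum. Thus $\widehat M$ can be accessed in $\tO(1)$ time without being written out.

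We next specify the keys. If $F$ is not a core, the key is simply $(F,y,j')$. For a core, many centers share one entry. Parse $F$ into at most $5\tau$ pieces, and let $P$ be the set of their boundaries, including $0$ and $|F|$. Parse $B$ greedily from $y$ into $9\tau$ pieces in each direction, and let $P'$ be the set of their boundaries, including the two outermost ones.

Call $j'$ \emph{critical} if $|j'+p-p'|\le10R$ for some $p\in P$ and $p'\in P'$. The critical positions form $O(\tau^2)$ intervals, which we sort once for each pair $(F,y)$. A critical center has the key $(F,y,j')$. The key of any other center consists of $F$, $y$, the residue $j'\bmod q^*$, and the maximal interval of non-critical positions that contains $j'$.

\begin{lemma}\label{lem:correct}
The procedure Get is correct. Moreover, whenever step 5 is executed with $|F|>1$, the center $j'$ is a $\tau$-match of $F$.
\end{lemma}
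\begin{proof}
We use induction on the level, and we prove one more claim along the way: if $\mathrm{Get}(F,j)$ returns a table, then $G(F,j)$ has a path of weight at most $\kappa$ from its first row to its last row inside $[-w,w]$.

A path of weight at most $\kappa$ that starts in the stored lane stays within $w_F+2s+\kappa\le w$ diagonals of $j$. So steps 1, 2 and 6 preserve correctness. The extra claim follows from soundness, since a stored table contains a value at most $\kappa$. Steps 4 and 5 are correct by Lemma~\ref{lem:split}: some shortest path decomposes into paths that join required pairs of the items in the split.

If step 5 is reached, each of these $O(H)$ items is crossed by a path of weight at most $\kappa$ inside $[-w,w]$. We join these paths to each other, and to diagonal $0$ at both ends, by horizontal edges. The total weight is $O(Hw)$, which is at most $\tau$ by the choice of $c_0$. Hence $j'$ is a $\tau$-match.

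It remains to justify shared keys. Suppose that an entry of a core was created at a non-critical center $j'$. Since $j'$ is a $\tau$-match, the fragment $B[j'-w-s,j'+|F|+w+s)$ has at most $9\tau$ pieces. It touches $y$, and so it lies in the parsed part of $B$. The outermost boundaries belong to $P'$, so the parsed part also covers every other position in the same non-critical interval.

It is therefore enough to compare two positions $i$ and $i+q^*$ of this interval. In $G(F,i)$, color the rows in $P$ red, and the rows $p'-i$ with $p'\in P'$ blue. Consecutive colored rows of different colors are more than $10R$ apart. In the gap between them, both strings are substrings of $Q^\infty$.

Passing to $i+q^*$ moves all blue rows back by $q^*$, which is a multiple of $q$. Around a run of red rows, $B$ has period $q$, so the graph on the diagonals $[-w,w]$ does not change. Around a run of blue rows, $F$ has period $q$, so this graph only moves back by $q^*$ rows. Thus $G(F,i+q^*)$ arises from $G(F,i)$ by deleting $q^*$ rows in the middle of each red-to-blue gap, and inserting $q^*$ rows in the middle of each blue-to-red gap.

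We have $q^*\le R$. By Lemma~\ref{lem:rail}, a shortest path of weight at most $\kappa$ in either graph may be assumed to follow a rail through the middle $2R$ rows of every gap. It then transfers to the other graph with the same weight. This holds both inside the stored lane and inside $[-w,w]$, so completeness and soundness both transfer. The portals are unchanged, because the first and last rows are red. \qed
\end{proof}

\begin{lemma}\label{lem:count}
For each item $F$ and anchor $y$, all executions of step 5 take $\tO(s^3)$ time in total.
\end{lemma}
\begin{proof}
The centers for $(F,y)$ lie in an interval of length $O(|F|+w)$.

Suppose first that $F$ is not a core. Each entry costs $\tO(s)$, so we need to show that there are $\tO(s^2)$ entries. This is immediate if $|F|<\tau$. Otherwise, entries are created only at $\tau$-matches, by Lemma~\ref{lem:correct}. If $F$ is a variable for which Lemma~\ref{lem:ckw}(i) holds, there are $\tO(s)$ such centers.

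In the remaining cases, $F$ is a bridge, or a variable that satisfies Lemma~\ref{lem:ckw}(ii) but is not long. Either way, $F$ is at distance less than $2\tau$ from a substring of some $Q^\infty$, and $|F|\le2\ell(q)$. If $q<\tau$, then $|F|=\tO(s^3)$, and there are only $\tO(s^2)$ centers. If $q\ge\tau$, then $128\tau q\le|F|=\tO(s^2q)$, and Lemma~\ref{lem:residue} leaves $\tO(1)$ centers among any $q$ consecutive positions.

Now let $F$ be a core. Only $\tO(1)$ residues $j'\bmod q^*$ occur in its entries. For $q<\tau$ no more residues are available, and for $q\ge\tau$ this follows from Lemma~\ref{lem:residue}. Each residue has $O(\tau^2)$ non-critical keys and $O(\tau^2R/q^*)$ critical ones. We obtain the following bounds:
\[
\begin{array}{l|c|c}
 & \text{ number of entries } & \text{ time per entry }\\ \hline
q^2\le w & \tO(s^2) & \tO(s)\\
q^2>w,\ q<s\ \ & \tO(sq^2) & \tO(s^2/q^2)\\
q^2>w,\ q\ge s & \tO(s^3) & \tO(1)
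\end{array}
\]
In each case the product is $\tO(s^3)$. \qed
\end{proof}

\begin{lemma}\label{lem:repo}
Any sequence of $t$ requests can be answered in $\tO(n^2s^3+t)$ time.
\end{lemma}
\begin{proof}
To answer a request, split $A[i,i')$, call Get on the resulting items, and restrict their tables to the requested lane. If the split fails or a call answers dead, answer dead. This is correct by Lemmas~\ref{lem:split} and~\ref{lem:correct}.

There are $\tO(n^2)$ pairs of an item and an anchor. So finding the long variables, the cuts and the critical intervals takes $\tO(n^2s^3)$ time. By Lemma~\ref{lem:count}, the same bound covers step 5 and the number of entries. Apart from step 5, a call to Get takes $\tO(1)$ time and makes $\tO(1)$ further calls.

A call either finds an entry, creates one, or stops in step 4. A call that finds an entry makes no further calls. A call that stops in step 4 makes its caller stop immediately as well, so there are at most $3H+1$ such calls per request. Hence the total number of calls is $\tO(n^2s^3+t)$. \qed
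\end{proof}

\section{Constructing the Hard Instances}\label{sec:hard}

The notation of this section is independent of the previous ones. Let $g$, $p$ and $h$ be powers of two with $h^2\le p$. Let $\varphi$ be a CNF formula with clauses $C_0,\dots,C_{m-1}$, where $m\ge3$, over $2\log_2 g+2\log_2 p$ variables. We write an assignment as $(a,u,b,v)$, with $0\le a,b<g$ and $0\le u,v<p$.

The parts $a$ and $b$ will select a block of each string, and the shift between the two blocks will select $u$ and $v$. Both strings will be periodic, except for a sparse set of marks. An alignment saves edits by making marks collide. We build the strings in three steps.

\medskip\noindent\textbf{Sites:} A \emph{site} is a set of colors. There are two \emph{clause colors} $t^+$ and $t^-$ for each clause $C_t$, and there are $m-1$ \emph{default colors}. We define sequences $U_a$ and $V_b$ of $mp^2$ sites each. For $t<m$ and $u,v<p$:
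\begin{itemize}
\item Site $tp^2+u$ of $U_a$ contains $t^+$ if $(a,u)$ satisfies $C_t$, and $t^-$ otherwise. For $t=0$, it also contains all default colors.
\item Site $tp^2+vp$ of $V_b$ contains $t^+$ and all default colors. It also contains $t^-$ if $(b,v)$ satisfies $C_t$.
\end{itemize}
All other sites are empty. The two sites above share one clause color if $(a,u,b,v)$ satisfies $C_t$, and none otherwise. With $\Pi=gmp^2$ and $\Delta=\Pi/h$, put
\[
\mathsf A=\emptyset^{\Delta}\,(U_0\cdots U_{g-1}\,\emptyset^{\Delta})^h\,\emptyset^{\Pi},\qquad
\mathsf B=\emptyset^{\Delta}\,(V_0\cdots V_{g-1})^{h+2}\,\emptyset^{\Delta}.
\]
Then $|\mathsf B|=|\mathsf A|+\Delta$, and the positions of the non-empty sites of $\mathsf B$ are congruent modulo $p$.

\medskip\noindent\textbf{Units:} Number the colors $c=1,\dots,3m-1$, and let $\eta_c=c+6mc^2$. A non-zero difference $\eta_{c'}-\eta_c$ determines the pair $(c,c')$: its residue modulo $6m$ gives $c'-c$, and its value then gives $c'+c$.

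Replace each site by $\mu=20\eta_{3m}$ \emph{units}, each holding one bit. In $\mathsf A$, color $c$ sets unit $10\eta_c$ of its site to $1$. In $\mathsf B$, a clause color $c$ sets unit $10\eta_c$, and a default color $c$ sets unit $10\eta_c+1$. All other bits are $0$.

In each of the $gh$ copies of a sequence $U_a$, turn unit $5$ of the first site into a \emph{joker}. A \emph{stage} consists of a joker and the units after it, up to the next joker or the end. It contains all the $1$s of its copy of $U_a$, and no others. A \emph{collision at offset $\delta$} is an index $i$ such that unit $i$ of $\mathsf A$ and unit $i+\delta$ of $\mathsf B$ both hold $1$.

\begin{lemma}\label{lem:collisions}
\begin{enumerate}
\item[(i)] Collisions occur only at offsets congruent to $0$ or $1$ modulo $10$.
\item[(ii)] If $\varphi$ is unsatisfiable, every stage has at most $m-1$ collisions at every offset.
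\item[(iii)] If $\varphi$ is satisfiable, there is an integer $0\le d<\Delta$ such that some stage has $m$ collisions at offset $\mu d$, and every stage has $m-1$ collisions at offset $\mu d+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A collision of color $c$ in $\mathsf A$ with color $c'$ in $\mathsf B$ requires $\delta\equiv10(\eta_{c'}-\eta_c)+\epsilon\pmod\mu$, where $\epsilon=1$ if $c'$ is a default color and $\epsilon=0$ otherwise. This gives (i).

Within a stage, each color is confined to $p$ consecutive sites. So each pair $(c,c')$ gives at most one collision per stage and offset. If $\delta\not\equiv0,1\pmod\mu$, at most one pair is possible. If $\delta\equiv1$, only equal default colors collide, and there are $m-1$ of them.

If $\delta\equiv0$, only equal clause colors collide. Suppose that site $tp^2+u$ of $U_a$ takes part in such a collision. It must face site $tp^2+vp$ of some copy of some $V_b$. Then the sites $t'p^2+u$ and $t'p^2+vp$ of these two copies face each other for every $t'$. So the number of collisions is the number of clauses satisfied by $(a,u,b,v)$. This proves (ii).

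For (iii), let $(a,u,b,v)$ satisfy $\varphi$. At offset $\mu d$, site $u$ of copy number $\rho$ of $U_a$ faces site $\rho(\Pi+\Delta)+amp^2+u+d$ of $(V_0\cdots V_{g-1})^{h+2}$. For $0\le\rho<h$ and $0\le d<\Delta$, the numbers $\rho\Delta+d$ cover all residues modulo $\Pi$. So some choice of $\rho$ and $d$ makes this site face site $vp$ of a copy of $V_b$, which gives $m$ collisions. For the same $d$, the first $p$ sites of every stage face $p$ consecutive sites of $(V_0\cdots V_{g-1})^{h+2}$. One of these contains all default colors, which gives $m-1$ collisions at offset $\mu d+1$. \qed
\end{proof}

\noindent\textbf{Letters:} Let $\xi=2m+2$, $\zeta=10\xi$, $W=2\zeta+1$ and $E=\mu\Delta W$. Write a unit with bit $z$ as $\mathtt{l}^{\zeta}z\,\mathtt{r}^{\zeta}$, and a joker as $\$^{2W}$. This turns $\mathsf B$ into the string $B$. It turns $\mathsf A$ into the string $A$, once we add an \emph{end block} $\$^{E}$ on each side. Let $\#(Y)$ be the number of $1$s in a string $Y$, and put
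\[
K_0=2E+2Wgh+\#(A)+\#(B),\qquad K=K_0-2(m-1)gh .
\]

\begin{lemma}\label{lem:gap}
We always have $\ed(A,B)\le K_0$. Moreover, $\ed(A,B)<K$ if and only if $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
Cut $A$ into its end blocks, its jokers and its ordinary units. Then $\ed(A,B)$ is the minimum of $\sum\ed(X,Y)$ over all ways of cutting $B$ into one consecutive fragment $Y$ for each such part $X$. Define the \emph{slack} of a part as
\[
\ed(X,Y)-\#(Y)-\begin{cases}\#(X)&\text{if $X$ is an ordinary unit,}\\ |X|&\text{otherwise.}\end{cases}
\]
The cost of a cutting is $K_0$ plus its total slack. For jokers and end blocks, we have $\ed(X,Y)=\max\{|X|,|Y|\}$.

\smallskip\emph{Upper bounds.} An ordinary unit paired with a unit of $B$ has slack $-2$ at a collision, and slack $0$ otherwise. Pairing all units at offset $0$, and giving the last $\mu\Delta$ units of $B$ to the final end block, shows that $\ed(A,B)\le K_0$.

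If $\varphi$ is satisfiable, use offset $\mu d$ in the stage given by Lemma~\ref{lem:collisions}(iii), and offset $\mu d+1$ everywhere else. Each joker then receives zero, one or two units. Their indices are $5$ or $6$ modulo $10$, so they hold $0$. Each end block receives at most $E$ letters, none of which is a $1$. So jokers and end blocks have slack $0$, and the cost is $K-2$.

\smallskip\emph{Lower bound.} Suppose that $\varphi$ is unsatisfiable, and fix any cutting. The end blocks have non-negative slack, since the first and last $E$ letters of $B$ contain no $1$. Also, $\#(Y)\le\lceil|Y|/W\rceil$ for every fragment $Y$ of $B$.

Call an ordinary unit \emph{locked} if $\ed(X,Y)<\xi$. An unlocked unit has slack at least
\[
\max\{\xi,\,|Y|-W\}-|Y|/W-2\ \ge\ \xi-4\ =\ 2(m-1).
\]
For a locked unit, consider the last matched $\mathtt l$ and the first matched $\mathtt r$ in an optimal alignment of $X$ with $Y$. Their partners lie within $2\xi$ of position $\zeta$ of $Y$. As $4\xi<\zeta$, they belong to the same unit $j$ of $B$, and its bit lies between them. So $Y$ starts within $2\xi$ letters of the start of unit $j$. By symmetry, it ends within $2\xi$ letters of the end of unit $j$.

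If $X$ is unit $i$, we call $j-i$ its offset. Adjacent locked units have equal offsets. The fragment $Y$ contains exactly one bit, and $\ed(X,Y)\ge|\#(X)-\#(Y)|$. So a locked unit has slack at least $-2$ at a collision, and at least $0$ otherwise. In particular, the units before the first joker have non-negative slack.

We now show that each stage has slack at least $-2(m-1)$. By Lemma~\ref{lem:collisions}(ii), this bound holds for each maximal run of locked units in the stage. A run that follows an unlocked unit is paid for by that unit. Only the joker, and the run immediately after it if there is one, remain. If the joker has non-negative slack, we are done.

Otherwise, the fragment $Y$ of the joker contains a $1$ and has length at most $3W$. Its slack is therefore at least $-3\ge-2(m-1)$. Let the joker be unit $i\equiv5\pmod{10}$, and let this $1$ belong to unit $j_0$ of $B$, where $j_0\equiv0$ or $1\pmod{10}$. If unit $i+1$ is locked to unit $j$, then $1\le j-j_0\le3$. Its offset $j-i-1$ is then $5$, $6$, $7$ or $8$ modulo $10$. By Lemma~\ref{lem:collisions}(i), its run has no collisions, and so it has non-negative slack.

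Summing over the $gh$ stages, the cost of the cutting is at least $K$. \qed
\end{proof}

\begin{lemma}\label{lem:size}
We have $|A|+|B|\le m^{O(1)}gp^2h$ and $K_0\le m^{O(1)}gp^2/h$. The number $K$, and SLPs for $A$ and $B$, can be constructed in $g\cdot(m+\log(gp))^{O(1)}$ time.
\end{lemma}
\begin{proof}
There are $O(h\Pi)$ sites, and each expands to $m^{O(1)}$ letters. Only $O(ghmp)$ sites are non-empty, and $ghp\le gp^2/h$ because $h^2\le p$. Together with $E=m^{O(1)}gp^2/h$, this gives both bounds.

Fix $a$ and $t$, and consider the sites $tp^2+u$ of $U_a$. The sites whose indices $u$ share a given binary prefix form an interval. Its content depends only on the length of the prefix, and on whether $a$ and the prefix already satisfy $C_t$. So $O(1+\log p)$ rules generate these $p$ sites. The same holds for $V_b$, where each site is followed by $p-1$ empty ones. Powers of strings take logarithmically many rules, and so does inserting the joker into $U_a$. Finally, $\#(A)$ and $\#(B)$ are computed bottom-up on the SLPs. \qed
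\end{proof}

\section{Putting It All Together}\label{sec:together}

It remains to choose the parameters of the two constructions.

\begin{lemma}\label{lem:total}
For every $2\le s\le k$, the tiled edit-distance algorithm decides whether $\ed(A,B)\le k$ in $\tO(n^2s^3+k^2/s)$ time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tile}, the tiles need $\tO(k^2/s)$ time and $\tO(k^2/s)$ requests. By Lemma~\ref{lem:repo}, these requests are answered in $\tO(n^2s^3+k^2/s)$ time. \qed
\end{proof}

If $k\ge4n$, we take $s=\lfloor\sqrt{k/n}\rfloor$, and both terms become $\tO(\sqrt{nk^3})$. If $k<4n$, the Landau--Vishkin algorithm already runs in $\tO(n+k^2)=\tO(n+\sqrt{nk^3})$ time. We find the exact distance by an equality test, followed by doubling the threshold and a binary search. This uses $O(\log N)$ thresholds, each at most twice the distance, and proves Theorem~\ref{thm:upper}.

\begin{lemma}\label{lem:reduction}
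Let $\alpha$, $\beta$ and $\lambda$ be as in Theorem~\ref{thm:lower}. Satisfiability of a CNF formula with $\nu$ variables and $\nu^{O(1)}$ clauses reduces in $O(k)$ time to one instance of that theorem, with $k=2^{\nu/\lambda}\nu^{O(1)}$.
\end{lemma}
\begin{proof}
The two expressions that define $\lambda$ are equal at $\beta=(5-2\alpha)/3$. Lowering a larger $\beta$ to this value keeps $\lambda$ and only restricts the instances. So we may assume that $\beta\le(5-2\alpha)/3$ and $\lambda=\alpha+(1+\beta)/2$.

Put $D=2^{\nu/\lambda}$. Let $g$ and $h$ be the largest powers of two not exceeding $D^\alpha$ and $D^{(\beta-1)/2}$, respectively. Let $p$ be the least power of two with $gp\ge2^{\nu/2}$. Then $p^2$ is at least $D^{(1+\beta)/2-\alpha}$, and it is within a constant factor of this value. Our assumption on $\beta$ gives $2(\beta-1)\le(1+\beta)/2-\alpha$, and so $h^2\le p$.

After adding dummy variables and repeating clauses if necessary, we apply the construction of Section~\ref{sec:hard}. We have $gp^2/h=\Theta(D)$ and $gp^2h=\Theta(D^\beta)$. By Lemmas~\ref{lem:gap} and~\ref{lem:size}, the size of the SLPs, the total length and the distance are at most $D^\alpha$, $D^\beta$ and $D$, up to factors $\nu^{O(1)}$. The distance determines whether the formula is satisfiable. It now suffices to take $k=\lceil D\nu^{C}\rceil$ for a large enough constant $C$. \qed
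\end{proof}

We may assume that $\varepsilon\le\alpha$, so that $\lambda-\varepsilon\ge1$. An $O(k^{\lambda-\varepsilon})$ time algorithm would then decide satisfiability in $2^{(1-\varepsilon/\lambda)\nu}\nu^{O(1)}$ time for every fixed clause width. This contradicts SETH, and proves Theorem~\ref{thm:lower}.

\end{document}
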